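\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{\textbf{Farsighted Stable Sets in\\ Symmetric Games}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the existence of Ray--Vohra farsighted stable sets when the core may be
empty and a coalition dissolves as soon as a member leaves. We prove that every
symmetric game with transferable utility, and more generally every symmetric
non-level game, has a farsighted stable set. Exactly one such set is itself
symmetric, and it is absolutely maximal. The proof rests on a general existence
criterion. The same criterion covers all non-level games in which productive
coalitions pairwise intersect, and partnership markets with workers ranked by
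ability.
\end{abstract}

\section{Introduction}

Firms, alliances and clubs are formed by agents who expect a defection to set off
further defections. The stable set of von Neumann and Morgenstern (1944) asks that
an objection lead to an outcome that is itself stable. Harsanyi (1974) and Chwe
(1994) let agents judge an objection by the end of the chain of moves that it
starts. Ray and Vohra (2015) add that a coalition cannot dictate what happens in
the coalitions it does not touch. Their concept is the farsighted stable set.

Existence is a basic difficulty for both concepts. Lucas (1968) gives a game with
no classical stable set. Klaus, Klijn and Walzl (2011) and Ray and Vohra (2015,
Supplement) give games without transferable utility that have no farsighted stable
set. The main positive result of Ray and Vohra requires a separable allocation,
which is a particular kind of core allocation. For empty cores, their results
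concern chiefly simple games.

Symmetric games, in which what a coalition can achieve depends only on its size,
are a natural test. Their cores are often empty. Their classical stable sets have
been studied family by family,\footnote{See Bott (1953), Hart (1973) and Muto
(1978).} and we know of no existence theorem for the whole class under either
concept. Does every symmetric game have a farsighted stable set? Can the set treat
players equally, and does it survive when coalitions choose their moves optimally?

We answer all three questions positively under the $\gamma$ rule of Hart and Kurz
(1983), by which an abandoned coalition breaks into singletons. Let any coalition
with the highest per capita payoff form and divide equally, and repeat among the
remaining players. The set of all states obtained in this way is a farsighted
stable set, and it is the only symmetric one. It is also absolutely maximal in the
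sense of Ray and Vohra (2019). No superadditivity or genericity is assumed.

Existence follows from a criterion that does not involve symmetry. Each player has
an aspiration, which cannot rise as coalitions form and leave. From any state we
find a block of coalitions that pay these aspirations, such that every agreement
standing in the way has a member who gains by joining the block. These members
leave, the block forms, and the argument is repeated. We also verify the criterion
for games without two disjoint productive coalitions and for a class of
non-bipartite matching markets with money.

Several ingredients come from earlier work. Aspirations are studied by Bennett
(1983). Selecting coalitions by average worth is central to the bargaining model of
Chatterjee, Dutta, Ray and Sengupta (1993), and removing top coalitions one after
another to the hedonic games of Banerjee, Konishi and S\"onmez (2001). Chains that
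first dissolve and then rebuild coalitions are used by Diamantoudi and Xue (2003)
and Mauleon, Vannetelbosch and Vergote (2011). We build chains one block at a time,
as Atay, Mauleon and Vannetelbosch (2022) do with the top trading cycles of Shapley
and Scarf (1974). Closest in form are the results of Kawasaki (2010) and Klaus,
Klijn and Walzl (2010) for housing markets. Their stable set consists of the
competitive allocations, that is, the outcomes of top trading cycles under all
tie-breakings. In those markets the core is nonempty and there are no transfers.
The same holds for the marriage markets in which Do\u{g}an and Ehlers (2026) prove
existence with both myopic and farsighted agents.

Sections \ref{S2} to \ref{S4} present the games, the algorithm and the solution
concept. Section \ref{S5} proves the criterion and the theorem on symmetric games.
Section \ref{S6} treats maximality and the two further classes, and states what is
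left open.

\section{Coalitional games}\label{S2}

Let $N$ be a finite set of $n$ players. For vectors, $w\geq u$ means $w_i\geq u_i$
for all $i$, and $w\gg u$ means $w_i>u_i$ for all $i$. A \emph{game} assigns to each
nonempty $S\subseteq N$ a set $V(S)\subseteq\mathbb{R}^S_+$ such that
\begin{itemize}
\item[(\textbf{i})] $V(S)$ is compact and contains $0$, and $V(\{i\})=\{0\}$ for
all $i$;
\item[(\textbf{ii})] if $w\in V(S)$ and $0\leq u\leq w$, then $u\in V(S)$;
\item[(\textbf{iii})] if $u,w\in V(S)$, $w\geq u$ and $w\neq u$, then some
$w'\in V(S)$ satisfies $w'\gg u$.
\end{itemize}
Condition (iii) is \emph{non-levelness}: a gain to one member can be shared with
the others, possibly at a loss. Every zero-normalized game $v\geq0$ with
transferable utility (TU) qualifies, with
$V(S)=\{u\geq 0\mid \sum_{i\in S}u_i\leq v(S)\}$. A game is \emph{symmetric} if it
is invariant under all permutations of $N$.

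A \emph{contract} is a pair $c=(S,u)$ with $u$ Pareto efficient in $V(S)$. We write
$N(c)=S$ and $u_i(c)=u_i$. For a set $B$ of contracts, $N(B)$ is the set of all
their members. Contracts are \emph{disjoint} if their coalitions are, and they
\emph{meet} otherwise. A contract is \emph{productive} if $u\neq0$ and
\emph{positive} if $u\gg0$. A set $M\subseteq N$ is \emph{barren} if no productive
contract has all its members in $M$.

A \emph{state} $x$ is a set of contracts whose coalitions partition $N$. Player
$i$'s payoff at $x$ is $u_i(x)$. A nonempty coalition $T$ can \emph{move} from $x$
to $y$ if $y$ is obtained as follows. The members of $T$ sign contracts that
partition $T$. Contracts of $x$ with no member in $T$ are unchanged. All other
players become singletons.\footnote{This rule satisfies the coalitional sovereignty
requirements of Ray and Vohra (2015). All results also hold if $T$ must sign a
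single contract, because the chains we construct use only such moves.}

\section{The top coalition algorithm}\label{S3}

Let $\mathcal{M}$ be a family of subsets of $N$ that contains $N$, and let
$a^M\in\mathbb{R}^M_+$ be given for each $M\in\mathcal{M}$. We think of $a^M_i$ as
the aspiration of $i$ when only the players in $M$ remain. A productive contract
$c$ is \emph{top in $M$} if $N(c)\subseteq M$ and $u_i(c)=a^M_i$ for all
$i\in N(c)$.

\begin{definition}\label{Dscheme}
The vectors $(a^M)_{M\in\mathcal{M}}$ form an \emph{aspiration scheme} if the
following conditions hold for every $M\in\mathcal{M}$.
\begin{itemize}
\item[(\textbf{A1})] No contract within $M$ pays every member $i$ at least $a^M_i$
and some member strictly more.
\item[(\textbf{A2})] If $c$ is top in $M$, then $M'=M\setminus N(c)$ belongs to
$\mathcal{M}$ and $a^{M'}_i\leq a^M_i$ for all $i\in M'$.
\item[(\textbf{A3})] Suppose that $M$ is not barren. Let $X$ be a possibly empty
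set of disjoint productive contracts within $M$, none of them top in $M$. Then
there is a nonempty set $B$ of disjoint positive contracts, all top in $M$, such
that every $c\in X$ with a member in $N(B)$ has a member $i\in N(B)$ with
$u_i(c)<a^M_i$.
\end{itemize}
\end{definition}

By (A1), every productive contract within $M$ that is not top has a member who is
paid less than her aspiration. Condition (A3) asks for a block $B$ that includes
such a member of each contract it disturbs.

Given a scheme and $M\in\mathcal{M}$, the \emph{top coalition algorithm} runs as
follows.
\begin{itemize}
\item[Step $t$.] Let $M_t$ be the set of remaining players, with $M_1=M$. If $M_t$
is not barren, choose any contract $c_t$ that is top in $M_t$ and set
$M_{t+1}=M_t\setminus N(c_t)$.
\item[End.] Stop when the set of remaining players is barren.
\end{itemize}
A top contract is always available, by (A3) with $X=\emptyset$. The set of
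contracts chosen in a run is a \emph{selection of $M$}. It pays zero to the players
it does not cover. Let $F(a)$ be the set of all states whose productive contracts
form a selection of $N$.

\begin{lemma}\label{L1}
Let $M\in\mathcal{M}$ and let $P$ be a selection of $M$.
\begin{itemize}
\item[(i)] If $c$ and $c'$ are disjoint and top in $M$, then $c'$ is top in
$M\setminus N(c)$.
\item[(ii)] $P$ pays each $i\in M$ at most $a^M_i$.
\item[(iii)] If $c\in P$ is top in $M$, then $P\setminus\{c\}$ is a selection of
$M\setminus N(c)$.
\item[(iv)] If $Q\neq P$ is a selection of $M$, then some $c\in P\setminus Q$ pays
each of its members at least what $Q$ pays her.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (A2), $c'$ pays each member at least her aspiration in $M\setminus N(c)$. By
(A1) it pays exactly that.

(ii) By (A2), aspirations do not rise during a run.

(iii) Let $c=c_t$ in a run $c_1,\dots,c_r$ that yields $P$. By repeated use of (i),
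$c$ is top in each of $M_1,\dots,M_t$. For $s<t$, the contracts $c$ and $c_s$ are
disjoint and top in $M_s$, so $c_s$ is top in $M_s\setminus N(c)$. Hence
$c_1,\dots,c_{t-1},c_{t+1},\dots,c_r$ is a run on $M\setminus N(c)$.

(iv) We use induction on $|M|$. Since $P\neq Q$, the set $M$ is not barren, so $P$
has a first contract $c_1$, which is top in $M$. If $c_1\notin Q$, it has the
required property by (ii). If $c_1\in Q$, then by (iii) the sets
$P\setminus\{c_1\}$ and $Q\setminus\{c_1\}$ are distinct selections of
$M\setminus N(c_1)$, and the induction hypothesis applies.
\end{proof}

\section{Farsighted stable set}\label{S4}

\begin{definition}
A state $y$ \emph{dominates} a state $x$ if there are states
$x=x^0,x^1,\dots,x^m=y$, with $m\geq1$, and coalitions $T^1,\dots,T^m$ such that,
for each $k$, coalition $T^k$ can move from $x^{k-1}$ to $x^k$ and
$u_i(y)>u_i(x^{k-1})$ for all $i\in T^k$. Such a sequence is a \emph{blocking
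chain}.
\end{definition}

\begin{definition}
A set $F$ of states is a \emph{farsighted stable set} if
\begin{itemize}
\item[(\textbf{IS})] no state in $F$ dominates a state in $F$, and
\item[(\textbf{ES})] every state outside $F$ is dominated by a state in $F$.
\end{itemize}
\end{definition}

We use three elementary properties of dominance.

\begin{lemma}\label{L2}
Suppose that $y$ dominates $x$.
\begin{itemize}
\item[(i)] The payoff vectors of $x$ and $y$ differ.
\item[(ii)] If $c\in x$ and $u_i(c)\geq u_i(y)$ for all $i\in N(c)$, then $c\in y$.
\item[(iii)] Every productive contract in $y\setminus x$ is positive.
\end{itemize}
\end{lemma}

\begin{proof}
The first movers strictly gain, which gives (i). In (ii), the contract $c$ stays in
force until one of its members moves. The first to do so would need
$u_i(y)>u_i(c)$, so none moves. In (iii), the contract was signed along the chain.
Its members were then movers with nonnegative payoffs, and they strictly gain at
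$y$.
\end{proof}

\section{Main Result}\label{S5}

We first establish the general criterion.

\begin{theorem}\label{T1}
For every aspiration scheme $a$, the set $F(a)$ is a farsighted stable set.
\end{theorem}

\begin{proof}
(IS) Let $x,y\in F(a)$. If they have the same productive contracts, then they have
the same payoffs, and $y$ does not dominate $x$ by Lemma \ref{L2}(i). Otherwise,
Lemma \ref{L1}(iv) gives $c\in x\setminus y$ with $u_i(c)\geq u_i(y)$ for all
$i\in N(c)$. Then $y$ does not dominate $x$ by Lemma \ref{L2}(ii).

(ES) Fix a state $x$. Consider a sequence of \emph{blocks} $B_1,\dots,B_r$, with
$r\geq0$. Put $M_1=N$ and $M_{t+1}=M_t\setminus N(B_t)$. We call the sequence a
\emph{partial plan for $x$} if
\begin{itemize}
\item[(P1)] each $B_t$ is a nonempty set of disjoint contracts that are top in
$M_t$, and each of them is positive or belongs to $x$;
\item[(P2)] whenever $c\in x$ is productive and $B_t$ is the first block that it
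meets, either $c\in B_t$ or $c$ has a member $i\in N(B_t)$ with
$u_i(c)<a^{M_t}_i$.
\end{itemize}
By Lemma \ref{L1}(i), the contracts of a block can be removed one at a time, so
each $M_t$ belongs to $\mathcal{M}$. A partial plan is a \emph{plan} if $M_{r+1}$
is barren. In that case, for every $t$, the contracts of $B_t,\dots,B_r$ form a
selection of $M_t$.

\begin{itemize}
\item[Step 1.] \emph{Every partial plan extends to a plan.} Suppose that $M_{r+1}$
is not barren. Let $X$ be the set of productive contracts of $x$ that lie within
$M_{r+1}$. These are the ones that meet no block. If some $c\in X$ is top in
$M_{r+1}$, put $B_{r+1}=\{c\}$. Otherwise, let $B_{r+1}$ be given by (A3). In both
cases (P1) and (P2) are preserved and the set of remaining players shrinks. After
finitely many repetitions we have a plan.

\item[Step 2.] \emph{The next move.} Fix a plan for $x$ and let $P$ be the set of
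its contracts. Since $M_{r+1}$ is barren, every productive contract of $x$ meets
some block. Suppose that the set of productive contracts of $x$ is not $P$. Let $t$
be the smallest index for which one of the following holds:
\begin{itemize}
\item[(a)] $B_t$ is the first block met by some productive $c\in x\setminus P$;
\item[(b)] some $c'\in B_t$ is not in $x$.
\end{itemize}
If (a) holds, the member $i$ given by (P2) leaves $c$ alone. Her current payoff is
$u_i(c)<a^{M_t}_i$, and $P$ pays her $a^{M_t}_i$.

If (a) fails, the members of $c'$ sign $c'$. None of them is currently in a
productive contract. Such a contract could not be in $P$, whose contracts are
disjoint, and the first block it meets would have index at most $t$. This is
excluded by the minimality of $t$ and the failure of (a). So all signers currently
receive zero, while $c'$ is positive by (P1).

In both cases every mover receives strictly more under $P$ than at $x$.

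\item[Step 3.] \emph{Iteration.} The move of Step 2 either removes one productive
contract outside $P$ or adds one contract of $P$. It changes no other productive
contract. So the same blocks form a plan for the new state, and Step 2 can be
repeated. After finitely many moves we reach a state $y$ whose productive contracts
are exactly $P$. Thus $y\in F(a)$.
\end{itemize}
If $x\notin F(a)$, at least one move is made, and the moves form a blocking chain
from $x$ to $y$.
\end{proof}

We now turn to symmetric games. Let $e(s)$ be the largest $t$ such that
$(t,\dots,t)\in V(S)$ when $|S|=s$, and put
\[
\lambda(m)=\max_{1\leq s\leq m}e(s),\qquad \lambda(0)=0 .
\]
In a TU game, $e(s)=v(S)/s$. Let $F^*$ be the set of states whose productive
contracts arise as follows. While $m$ players remain and $\lambda(m)>0$, choose any
$s\leq m$ with $e(s)=\lambda(m)$. Any $s$ of the remaining players then form a
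coalition, receive $\lambda(m)$ each, and leave. A set of states is
\emph{symmetric} if it is invariant under all permutations of $N$.

\begin{theorem}\label{T2}
In every symmetric game, $F^*$ is a farsighted stable set. It is the only symmetric
farsighted stable set.
\end{theorem}

\begin{proof}
\emph{Existence.} Let $\mathcal{M}$ consist of all subsets of $N$, and let
$a^M_i=\lambda(|M|)$ for all $i\in M$. If a vector $(t,\dots,t)\in V(S)$ is not
Pareto efficient, conditions (ii) and (iii) of Section \ref{S2} give $e(|S|)>t$.
This has three consequences. The vector $(e(s),\dots,e(s))$ defines a contract for
every coalition of size $s$. Condition (A1) holds. Finally, $M$ is barren if and
only if $\lambda(|M|)=0$. Condition (A2) holds because $\lambda$ is nondecreasing.

To verify (A3), let $M$ and $X$ be as in that condition, put
$\lambda=\lambda(|M|)>0$, and choose $s\leq|M|$ with $e(s)=\lambda$. In each
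$c\in X$, mark a member who is paid less than $\lambda$. List the players of $M$ so
that the members of each $c\in X$ are consecutive, with the marked member first.
Let $S$ consist of the first $s$ players on the list. If a contract of $X$ has a
member in $S$, then its marked member is in $S$. So the contract paying $\lambda$
to each member of $S$ is a block as required.

Hence $a$ is an aspiration scheme. Since $F(a)=F^*$, Theorem \ref{T1} applies. The
set $F^*$ is symmetric by construction.

\emph{Uniqueness.} Let $G$ be a symmetric farsighted stable set. We first show that
every positive contract in a state of $G$ pays its members equally. Suppose that
$y\in G$ contains a positive contract $c$ with $u_i(c)<u_j(c)$. Exchanging $i$ and
$j$ gives a state $y'\in G$ that differs from $y$ only in that $c$ is replaced by a
positive contract $c'$ of the same coalition. Starting from $y$, let $i$ leave and
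then let $N(c)$ sign $c'$. This is a blocking chain to $y'$, contradicting (IS).

Next, suppose that $x\in F^*\setminus G$. Some $y\in G$ dominates $x$. By Lemma
\ref{L2}(iii), each productive contract of $y$ belongs to $x$ or is positive. In
either case it pays its members equally.

Let $c_1,\dots,c_r$ be a run that yields the productive contracts of $x$. We show
by induction that each $c_t$ belongs to $y$. If $c_1,\dots,c_{t-1}\in y$, then
$M_t$ is a union of coalitions of $y$. Each has at most $|M_t|$ members and pays
them equally, so $y$ pays every player of $M_t$ at most $\lambda(|M_t|)$. By Lemma
\ref{L2}(ii), $c_t\in y$. Since $M_{r+1}$ is barren, $x$ and $y$ have the same
payoffs, contradicting Lemma \ref{L2}(i).

Hence $F^*\subseteq G$. Every state outside $F^*$ is dominated by a state of $F^*$,
so (IS) for $G$ gives $G=F^*$.
\end{proof}

The following example illustrates the construction.

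\begin{example}\label{Ex1}
Let $n=5$, and let coalitions of sizes $1,2,3,4,5$ have worths $0,2,6,7,9$. This TU
game is superadditive. Its core is empty, because the three poorest players in any
division of $9$ receive less than $6$ in total. The set $F^*$ has ten states. In
each, three players receive $2$ each and the other two form a pair and receive $1$
each.

Let $x$ consist of $\{1,2,3\}$ with payoffs $(3,2,1)$ and $\{4,5\}$ with payoffs
$(2,0)$. Mark players $5$ and $3$, and list the players as $5,4,3,1,2$. The first
block is $\{3,4,5\}$. Players $5$ and $3$ leave their coalitions. Player $4$, who
had nothing to gain at $x$, now receives zero and is willing to join them. Finally,
players $1$ and $2$ form a pair. The resulting state belongs to $F^*$ and dominates
$x$.
\end{example}

\begin{remark}
The states of $F^*$ need not be efficient. In Example \ref{Ex1} their total payoff
is $8$, while the grand coalition is worth $9$.
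\end{remark}

\section{Discussion}\label{S6}

\subsection{Absolute maximality}

A blocking chain makes its movers better off, but they, or other players, might do
better still by moving elsewhere. Dutta and Vohra (2017), Dutta and Vartiainen
(2020) and Ray and Vohra (2019) address this issue. We use the last and most
demanding of their maximality requirements.

A \emph{history} is a finite sequence of states together with the coalitions that
moved between them, where the empty coalition is recorded if nobody moved. A
\emph{process} prescribes, after each history, either a move or no move.

\begin{definition}\label{Dmax}
A farsighted stable set $F$ is \emph{absolutely maximal} if there is a process with
the following properties.
\begin{itemize}
\item[(\textbf{i})] No move is prescribed after a history that ends in $F$. After
any other history, the prescribed moves form a blocking chain that ends in $F$.
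\item[(\textbf{ii})] There is no history after which some coalition has a move that
makes the process end at a state which all its members strictly prefer to the state
where it would otherwise end.\footnote{Condition (i) is slightly stronger than in
Ray and Vohra (2019), who require a blocking chain only after certain histories.
They derive absolute maximality from conditions on the payoffs in $F$. Our proof is
direct and does not use those conditions.}
\end{itemize}
\end{definition}

\begin{theorem}\label{T3}
For every aspiration scheme $a$, the set $F(a)$ is absolutely maximal. In
particular, $F^*$ is absolutely maximal in every symmetric game.
\end{theorem}

\begin{proof}
We attach to each history a plan for its last state, and we prescribe the move of
Step 2 in the proof of Theorem \ref{T1} whenever there is one. To a history
consisting of one state we attach any plan. If the prescribed move is made, or if
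nobody moves, we keep the plan. This is possible by Step 3.

Suppose that the current state is $x$, the current plan is $B_1,\dots,B_r$, and a
coalition $T$ makes some other move, to a state $x'$. There are two cases.

\emph{Case 1: $T\subseteq M_{r+1}$.} Since $M_{r+1}$ is barren, the move creates no
productive contract. It destroys no contract of the plan. So the same blocks form a
plan for $x'$, and we keep it. The members of $T$ end with zero, as they would have
without the move.

\emph{Case 2: $T$ has a member in some block.} Let $B_t$ be the first such block
and let $i\in T\cap N(B_t)$. Then $T\subseteq M_t$. The move destroys no contract
of $B_1,\dots,B_{t-1}$. Every productive contract that it creates lies within $T$
and so meets none of these blocks. Hence $B_1,\dots,B_{t-1}$ is a partial plan for
$x'$. We extend it to a plan by Step 1 and attach this plan to the new history. The
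added blocks form a selection of $M_t$, so by Lemma \ref{L1}(ii) player $i$ ends
with at most $a^{M_t}_i$. This is exactly what the old plan paid her.

This defines the process and proves (ii). By Steps 2 and 3, whenever a move is
prescribed, the prescribed moves form a blocking chain that ends in $F(a)$. A move
is prescribed at every state outside $F(a)$. By (IS), none is prescribed at a state
in $F(a)$. This proves (i).
\end{proof}

\begin{remark}
The dependence on history cannot be dropped. In Example \ref{Ex1}, suppose that the
grand coalition pays $1$ to player $j$ and $2$ to everyone else. Any blocking chain
to $F^*$ must begin with $j$ leaving alone, and it must end with $j$ in the
three-player coalition. The first move leads to the state of all singletons,
whoever $j$ is. A single continuation from that state cannot serve all five choices
of $j$.
\end{remark}

\subsection{Games without disjoint productive coalitions}

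A game is \emph{intersecting} if no two productive contracts are disjoint. No
symmetry is required. This class contains all three-player games, all games in
which some player belongs to every productive contract, and all proper simple
games.\footnote{For simple games, Ray and Vohra (2015) assume that the remainder of
a winning coalition stays together if it is still winning. That rule gives a
different dominance relation, to which Theorem \ref{T4} does not apply.}

\begin{theorem}\label{T4}
Every intersecting game has an absolutely maximal farsighted stable set.
\end{theorem}

\begin{proof}
We first construct a vector $a$ by lowering a common level, in the manner of
Chatterjee, Dutta, Ray and Sengupta (1993). Start with a level $t$ above every
feasible payoff, and with no player frozen. At level $t$, the vector $a(t)$ gives
each frozen player her frozen value and every other player $t$. Lower $t$ towards
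zero. Whenever $t>0$ and $a(t)_S\in V(S)$ for some $S$ with an unfrozen member,
freeze at $t$ the unfrozen members of all such $S$. The sets $V(S)$ are closed and
finite in number, so the successive freezing levels are well defined. Let $a_i$ be
the frozen value of $i$, or zero if she is never frozen. Then
$a_i(t)=\max\{a_i,t\}$.

No $w\in V(S)$ satisfies $w\gg a_S$. Otherwise $a(t)_S\in V(S)$ for some $t$
slightly above $\min_{i\in S}a_i$, and a player attaining this minimum would have
been frozen at a higher value. By non-levelness, (A1) holds for $a^N=a$. If
$a_i>0$, then $i$ was frozen through some $S$ with $0\ll a_S\in V(S)$. By what we
have just shown and non-levelness, $a_S$ is Pareto efficient in $V(S)$. So every
player with $a_i>0$ belongs to a positive top contract.

Let $\mathcal{M}$ consist of $N$ and all barren sets, and put $a^M=0$ for barren
$M$. If $N$ is itself barren, then $a=0$, so there is no conflict. Condition (A1)
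holds for barren sets. Condition (A2) holds because the complement of a productive
contract is barren.

Only $M=N$, with $N$ not barren, matters for (A3), and $X$ has at most one element.
If $X=\{c\}$, some member $i$ has $u_i(c)<a_i$. Then $a_i>0$, and we let $B$
consist of a positive top contract containing $i$. If $X=\emptyset$, then (A1)
gives $a\neq0$, and any positive top contract will do. Theorems \ref{T1} and
\ref{T3} now apply.
\end{proof}

Thus non-existence in three-agent roommate markets depends on the absence of
transfers. It disappears under any non-level transfer technology.

\subsection{Partnership markets}

Consider a TU game in which only pairs can have positive worth, and write
$v_{ij}=v(\{i,j\})$. It is a \emph{ranked partnership market} if the players can be
divided into \emph{firms} and \emph{workers}, and the workers into linearly ordered
\emph{occupations}, so that
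\begin{itemize}
\item[(\textbf{i})] $v_{ij}=0$ if $i$ and $j$ are both firms, or are workers in
different occupations;
\item[(\textbf{ii})] if $i$ ranks above $j$ in an occupation, then
$v_{ik}\geq v_{jk}$ for every player $k\neq i,j$.
\end{itemize}
With one occupation and no firms, this is one-sided matching with surplus
increasing in ability, as in Kremer and Maskin (1996). The core may then be empty,
for instance with three identical workers. With one worker per occupation, it is an
arbitrary assignment market (Shapley and Shubik, 1971) with payments made within
pairs.

\begin{theorem}\label{T5}
Every ranked partnership market has an absolutely maximal farsighted stable set.
\end{theorem}

\begin{proof}
Choose $\varepsilon>0$ such that $2\varepsilon$ is smaller than every positive
$v_{ij}$ and every positive difference $v_{ij}-v_{kl}$. Let $\mathcal{M}$ consist
of all subsets of $N$. The \emph{head} of an occupation in $M$ is its
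highest-ranked member in $M$. Define $a=a^M$ as follows.
\begin{itemize}
\item A head $z$ has $a_z=\varepsilon$.
\item Any other worker $k$, with head $z$, has
$a_k=\max\{\varepsilon,v_{zk}-\varepsilon\}$.
\item A firm $f$ has $a_f=\max\{\varepsilon,v^*_f-\varepsilon\}$, where $v^*_f$ is
the largest $v_{fk}$ over workers $k\in M$, or zero if there is none.
\end{itemize}
All aspirations are at least $\varepsilon$. Call a pair \emph{tight} if
$a_i+a_j=v_{ij}$, and call a player \emph{active} if she belongs to a tight pair in
$M$. Top contracts correspond to tight pairs and are positive.

\emph{(A1) and (A2).} Let $v_{kl}>0$ for two workers with head $z$, labeled so that
$k\neq z$. Then $v_{zk}\geq v_{kl}$, so $a_k+a_l\geq v_{kl}$. For a firm and a
worker, $a_f+a_k\geq v^*_f\geq v_{fk}$. This gives (A1). When players are removed,
$v^*_f$ cannot rise. A remaining worker is either a head, with aspiration
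$\varepsilon$, or has a head ranked no higher than before. This gives (A2).

\emph{Every productive contract $c$ within $M$ that is not top has an active member
$i$ with $u_i(c)<a_i$.} By (A1), this is clear if both members are active.

Suppose that $c$ joins two workers. Each of them who is not the head $z$ has
positive worth with $z$, and so forms a tight pair with $z$. Hence both are active.

Suppose that $c$ joins a firm $f$ and a worker $k$. The value $v^*_f>0$ is attained
at a head, so $f$ is active. If $k$ is not active, then $a_k=\varepsilon$ and
$\{f,k\}$ is not tight. Hence $v_{fk}<v^*_f$, and by the choice of $\varepsilon$,
\[
u_f(c)\leq v_{fk}<v^*_f-\varepsilon=a_f .
\]
This proves the claim. The same cases show that a tight pair exists whenever $M$ is
not barren.

\emph{(A3).} If $X=\emptyset$, take any tight pair. Otherwise, for each $c\in X$
choose an active member $i(c)$ who is paid less than her aspiration, and a player
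$k(c)$ with whom she forms a tight pair. If some $k(c)$ belongs to no contract of
$X$, the pair $\{i(c),k(c)\}$ is a block as required.

Otherwise, let each $c$ point to the contract of $X$ that contains $k(c)$. There is
a cycle $c_1\to\dots\to c_p\to c_{p+1}=c_1$ of distinct contracts. If
$k(c_t)=i(c_{t+1})$ for some $t$, the single pair $\{i(c_t),i(c_{t+1})\}$ is a
block as required. If not, the two members of each $c_{t+1}$ are $i(c_{t+1})$ and
$k(c_t)$. The $p$ pairs $\{i(c_t),k(c_t)\}$ are then disjoint. They meet only
contracts on the cycle, and they include every $i(c_t)$. So they form a block as
required.

Theorems \ref{T1} and \ref{T3} complete the proof.
\end{proof}

\subsection{Conclusion}

When abandoned coalitions dissolve, every symmetric non-level game has a unique
symmetric farsighted stable set, and that set is absolutely maximal. Absolutely
maximal farsighted stable sets also exist in all intersecting games and in all
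ranked partnership markets. None of these results requires a nonempty core.

Two limits should be noted. Our proof of external stability uses the dissolution
rule, and we make no claim for rules under which the remainder of a coalition stays
together. Moreover, we do not settle whether every TU game has a farsighted stable
set under the dissolution rule, even when only pairs are productive. Theorem
\ref{T1} is a sufficient condition, and we have verified it only for the three
classes above.

\section*{References}

\begin{description}
\item Atay, A., A. Mauleon, and V. Vannetelbosch (2022), ``Limited farsightedness
in priority-based matching'', arXiv:2212.07427.
\item Banerjee, S., H. Konishi, and T. S\"onmez (2001), ``Core in a simple
coalition formation game'', \textit{Social Choice and Welfare} 18, 135--153.
\item Bennett, E. (1983), ``The aspiration approach to predicting coalition
formation and payoff distribution in sidepayment games'', \textit{International
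Journal of Game Theory} 12, 1--28.
\item Bott, R. (1953), ``Symmetric solutions to majority games'', in
\textit{Contributions to the Theory of Games II}, Princeton University Press.
\item Chatterjee, K., B. Dutta, D. Ray, and K. Sengupta (1993), ``A noncooperative
theory of coalitional bargaining'', \textit{Review of Economic Studies} 60,
463--477.
\item Chwe, M.S.-Y. (1994), ``Farsighted coalitional stability'', \textit{Journal
of Economic Theory} 63, 299--325.
\item Diamantoudi, E., and L. Xue (2003), ``Farsighted stability in hedonic
games'', \textit{Social Choice and Welfare} 21, 39--61.
\item Do\u{g}an, B., and L. Ehlers (2026), ``Existence of myopic-farsighted stable
sets in matching markets'', \textit{Econometrica} 94, 811--841.
\item Dutta, B., and H. Vartiainen (2020), ``Coalition formation and history
dependence'', \textit{Theoretical Economics} 15, 159--197.
\item Dutta, B., and R. Vohra (2017), ``Rational expectations and farsighted
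stability'', \textit{Theoretical Economics} 12, 1191--1227.
\item Harsanyi, J.C. (1974), ``An equilibrium-point interpretation of stable sets
and a proposed alternative definition'', \textit{Management Science} 20,
1472--1495.
\item Hart, S. (1973), ``Symmetric solutions of some production economies'',
\textit{International Journal of Game Theory} 2, 53--62.
\item Hart, S., and M. Kurz (1983), ``Endogenous formation of coalitions'',
\textit{Econometrica} 51, 1047--1064.
\item Kawasaki, R. (2010), ``Farsighted stability of the competitive allocations in
an exchange economy with indivisible goods'', \textit{Mathematical Social Sciences}
59, 46--52.
\item Klaus, B., F. Klijn, and M. Walzl (2010), ``Farsighted house allocation'',
\textit{Journal of Mathematical Economics} 46, 817--824.
\item Klaus, B., F. Klijn, and M. Walzl (2011), ``Farsighted stability for roommate
markets'', \textit{Journal of Public Economic Theory} 13, 921--933.
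\item Kremer, M., and E. Maskin (1996), ``Wage inequality and segregation by
skill'', NBER Working Paper 5718.
\item Lucas, W.F. (1968), ``A game with no solution'', \textit{Bulletin of the
American Mathematical Society} 74, 237--239.
\item Mauleon, A., V. Vannetelbosch, and W. Vergote (2011), ``Von
Neumann--Morgenstern farsightedly stable sets in two-sided matching'',
\textit{Theoretical Economics} 6, 499--521.
\item Muto, S. (1978), ``Stable sets for symmetric, $n$-person cooperative games'',
Technical Report 387, School of Operations Research and Industrial Engineering,
Cornell University.
\item Ray, D., and R. Vohra (2015), ``The farsighted stable set'',
\textit{Econometrica} 83, 977--1011, with Supplement.
\item Ray, D., and R. Vohra (2019), ``Maximality in the farsighted stable set'',
\textit{Econometrica} 87, 1763--1779.
\item Shapley, L.S., and H. Scarf (1974), ``On cores and indivisibility'',
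\textit{Journal of Mathematical Economics} 1, 23--37.
\item Shapley, L.S., and M. Shubik (1971), ``The assignment game I: The core'',
\textit{International Journal of Game Theory} 1, 111--130.
\item von Neumann, J., and O. Morgenstern (1944), \textit{Theory of Games and
Economic Behavior}, Princeton University Press.
\end{description}

\end{document}
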